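\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Par}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title{Elementary Proofs of Garvan's Birank Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, Garvan showed that two statistics, the $5$-core-birank and the
Dyson-birank, explain congruences mod $5$ for partitions into $2$ colors. His
proof for the $5$-core-birank needs modular functions and a computer, and he
asked for a combinatorial proof. We give a short bijection: the two $5$-cores
are encoded by two elements of $\Z[e^{2\pi i/5}]$, and each is multiplied by a
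fifth root of unity. We also prove the theorem for the Dyson-birank directly,
without assuming the results of Atkin and Swinnerton-Dyer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hammond and Lewis \cite{HL} studied \emph{bipartitions} of $n$, which are ordered
pairs of partitions $(\pi_1,\pi_2)$ of total size $n$. Their number $p_{-2}(n)$
satisfies
\begin{equation}\label{eq:cong}
p_{-2}(n)\equiv0\pmod5\qquad\text{for } n\equiv2,3,4\pmod5.
\end{equation}
They showed that for such $n$ the number of parts of $\pi_1$ minus the number of
parts of $\pi_2$ is equidistributed mod $5$. The two main results of Garvan's
paper \cite{Ga10} are analogs of this theorem. We give a new proof of each.

\bigskip
\noindent\textbf{The $5$-core-birank}

\noindent
Label the cell in row $i$ and column $k$ of a partition $\pi$ by $k-i$ mod $5$,
and let $r_j$ count the cells with label $j$. The \emph{$5$-core-crank} of
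Garvan, Kim and Stanton \cite{GKS} is $c(\pi)=r_1+2r_2-2r_3-r_4$, and
\begin{equation}\label{eq:5cdef}
\text{$5$-core-birank}(\pi_1,\pi_2)=c(\pi_1)+2\,c(\pi_2).
\end{equation}
By \cite[Theorem 4.1]{Ga10}, this statistic is equidistributed mod $5$ in all
three cases of \eqref{eq:cong}. The proof there, the only earlier one we know,
rests on a two-variable theta-function identity. That identity is reduced to five
identities for modular functions on $\Gamma_1(50)$, which are checked by machine;
the first involves $140$ generalized eta-quotients. Garvan asked whether the
methods of \cite{GKS} could give a combinatorial proof. Section \ref{sec:5core}
contains such a proof, and it uses no generating functions. The encoding of cores
by lattice points, and the idea of applying a rotation of order $5$ while fixing
the $5$-quotient, come from \cite{GKS}. The new step is a change of variables
which mixes the two cores.

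\bigskip
\noindent\textbf{The Dyson-birank}

\noindent
Subtracting the number of parts of $\pi$ from its largest part gives Dyson's
$\rank(\pi)$ \cite{Dy44}, and
\begin{equation}\label{eq:Ddef}
\text{Dyson-birank}(\pi_1,\pi_2)=\rank(\pi_1)+2\rank(\pi_2).
\end{equation}
By \cite[Theorem 3.1]{Ga10}, this statistic is equidistributed mod $5$ when
$n\equiv2,4\pmod5$. The proof there quotes the $5$-dissection of the rank
generating function, stated by Ramanujan and proved by Atkin and Swinnerton-Dyer
\cite{AS}, and the difficulty lies in that dissection. Garvan \cite{Ga20} later
derived it from three two-variable Hecke--Rogers identities, whose proofs use
Bailey pairs, a theorem of Bradley-Thrush, and the theory of Appell--Lerch sums.

In Section \ref{sec:dyson} we follow the plan of \cite{Ga20}, which is to multiply
by theta functions and solve linear equations. However, we need only two of the
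three series, and we need to know only which exponents can occur in them. Section
\ref{sec:func} reads this off from one functional equation. The only results
quoted are the generating function for the rank, Jacobi's triple product and
Euler's pentagonal number theorem. Sections \ref{sec:dyson} and \ref{sec:func} are
independent of Section \ref{sec:5core}. A few remarks follow in Section
\ref{sec:end}.

\subsection*{Notation}
The set of partitions is $\Par$. For a partition or a tuple of partitions,
$\abs{\cdot}$ is the total size. We put
\[
\zeta=e^{2\pi i/5},\qquad \tau=\zeta+\zeta^4,\qquad \tau'=\zeta^2+\zeta^3,
\]
so that
\begin{equation}\label{eq:tau}
\tau+\tau'=\tau\tau'=-1,\qquad \tau^2=1-\tau,\qquad \tau-\tau'=2\tau+1=\sqrt5.
\end{equation}
A prime denotes the automorphism $\zeta\mapsto\zeta^2$ of $\Q(\zeta)$, applied to
series coefficient by coefficient. It commutes with complex conjugation,
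interchanges $\tau$ and $\tau'$, and preserves the trace $\Tr:\Q(\zeta)\to\Q$.
The trace is the $\Q$-linear map with $\Tr1=4$ and $\Tr\zeta^j=-1$ for
$1\le j\le4$.

\section{The $5$-Core-Birank}\label{sec:5core}

We prove \cite[Theorem 4.1]{Ga10} in the following bijective form.

\begin{theorem}\label{thm:5core}
Let $n\equiv2$, $3$ or $4\pmod5$. There is an explicit permutation of the
bipartitions of $n$, with all cycles of length $5$, which increases the
$5$-core-birank by $1$ mod $5$. Hence each residue mod $5$ is taken by the
$5$-core-birank of exactly $p_{-2}(n)/5$ bipartitions of $n$.
\end{theorem}

For a partition $\pi$ let $\rho(\pi)=\sum_{j=0}^4r_j\zeta^j$. To a bipartition we
attach the numbers
\begin{equation}\label{eq:xy}
\alpha=\rho(\pi_1),\quad \beta=\rho(\pi_2)',\qquad
x=\alpha+\beta-1,\quad y=\tau\alpha+\tau'\beta.
\end{equation}
The permutation replaces $(x,y)$ by
\[
(\zeta x,\zeta^3y),\qquad(\zeta^3x,\zeta^2y)\qquad\text{or}\qquad(\zeta^2x,\zeta^4y),
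\]
according as $n\equiv2$, $3$ or $4\pmod5$. For example, the ten bipartitions of
$3$ form two cycles, which are read downwards in the following table.
\[
\begin{array}{c|cl|cl}
\text{Birank (mod $5$)}&\text{First cycle}&(x,y)&\text{Second cycle}&(x,y)\\ \hline
0&(2+1,-)&(\tau,1)&(-,2+1)&(\tau',1)\\
1&(-,3)&(\tau\zeta^3,\zeta^2)&(2,1)&(\tau'\zeta^3,\zeta^2)\\
2&(1,2)&(\tau\zeta,\zeta^4)&(1+1+1,-)&(\tau'\zeta,\zeta^4)\\
3&(1,1+1)&(\tau\zeta^4,\zeta)&(3,-)&(\tau'\zeta^4,\zeta)\\
4&(-,1+1+1)&(\tau\zeta^2,\zeta^3)&(1+1,1)&(\tau'\zeta^2,\zeta^3)
\end{array}
\]

We start from the classical decomposition of a partition into its $5$-core and
$5$-quotient. The next lemma is \cite[Bijections 1 and 2]{GKS} with the core
recorded by $\rho$. We include the usual abacus proof.

\begin{lemma}\label{lem:abacus}
There is a bijection $\pi\mapsto(\rho,\vec\nu)$ from $\Par$ onto
$\Z[\zeta]\times\Par^5$ such that $\rho=\rho(\pi)$ and
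\begin{equation}\label{eq:size}
\abs{\pi}=\Tr\left(\tfrac12(1+\tau^2)\abs{\rho}^2-\rho\right)+5\abs{\vec\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $S\subset\Z$ differs from the set of negative integers in finitely
many places, and let $\delta(m)=\mathbf 1_{m\in S}-\mathbf 1_{m<0}$. Listing $S$ in
decreasing order shows that
\[
S=S(\mu,d):=\{\mu_i-i+d: i\ge1\}
\]
for a unique partition $\mu$ (padded with zeros) and a unique integer $d$. Also
\begin{equation}\label{eq:charge}
\sum_m\delta(m)=d,\qquad \sum_m m\,\delta(m)=\abs{\mu}+\tfrac12d(d-1).
\end{equation}
Indeed this is clear for empty $\mu$, and adding a cell increases one element of
$S$ by $1$.

Now split $S(\pi,0)$ into residue classes, writing
\[
\{m:5m+j\in S(\pi,0)\}=S(\nu_j,n_j)\qquad(0\le j\le4).
\]
By \eqref{eq:charge}, this is a bijection from $\Par$ onto the pairs
$(\vec n,\vec\nu)\in\Z^5\times\Par^5$ with $\sum n_j=0$, and
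\begin{equation}\label{eq:GKS}
\abs{\pi}=\tfrac52\sum n_j^2+\sum jn_j+5\abs{\vec\nu}.
\end{equation}
Adding a cell with label $j$ moves an element of $S(\pi,0)$ from class $j-1$ to
class $j$. Thus $n_j=r_j-r_{j+1}$, with subscripts mod $5$.

The maps $\vec r\mapsto(r_j-r_{j+1})_j$ and $\vec r\mapsto\sum r_j\zeta^j$ send
$\Z^5$ onto the integer vectors of sum zero and onto $\Z[\zeta]$, respectively.
The kernel of each consists of the constant vectors. So we may replace $\vec n$
by $\rho$ in our bijection. Finally $\sum n_j\zeta^j=(1-\zeta^{-1})\rho$ and
$\abs{1-\zeta^{-1}}^2=2-\tau=1+\tau^2$, whence
\[
\Tr\left((1+\tau^2)\abs{\rho}^2\right)=\sum_{i,j}n_in_j\Tr\zeta^{i-j}=5\sum n_j^2 .
\]
Since $\sum jn_j=r_1+r_2+r_3+r_4-4r_0=-\Tr\rho$, equation \eqref{eq:GKS} becomes
\eqref{eq:size}.
\end{proof}

Let $\lambda=\zeta-1$. Its minimal polynomial is $X^4+5X^3+10X^2+10X+5$, so
$\Z[\zeta]/(\lambda^2)\cong\Z[X]/(5,X^2)$. That is, every element of $\Z[\zeta]$
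is congruent mod $\lambda^2$ to $s_0+s_1\lambda$, where the integers $s_0$, $s_1$
are unique mod $5$. In particular $\zeta^k\equiv1+k\lambda$. We also have
\begin{equation}\label{eq:lambda}
\sqrt5=\zeta(1+\zeta)\lambda^2,\qquad
\tau'\equiv\tau=2+\zeta^{-1}\lambda^2\equiv2\pmod{\lambda^2},
\end{equation}
and $1+\zeta$ is a unit because $(1+\zeta)(\zeta+\zeta^3)=-1$.

\begin{proof}[Proof of Theorem \ref{thm:5core}]
By Lemma \ref{lem:abacus}, bipartitions correspond bijectively to triples
$(\alpha,\beta,\vec\nu)\in\Z[\zeta]^2\times\Par^{10}$. Solving \eqref{eq:xy} gives
\[
\alpha=\frac{y-\tau'(x+1)}{\sqrt5},\qquad \beta=x+1-\alpha.
\]
Therefore, by \eqref{eq:lambda}, bipartitions correspond bijectively to the
triples $(x,y,\vec\nu)\in\Z[\zeta]^2\times\Par^{10}$ with
\begin{equation}\label{eq:glue}
y\equiv2(x+1)\pmod{\lambda^2}.
\end{equation}

We find the size $n$ and the $5$-core-birank $s$ in these coordinates. Since
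$\tau\tau'=-1$,
\[
(1+\tau^2)\abs{\alpha}^2+(1+\tau'^2)\abs{\beta}^2
=\abs{\alpha+\beta}^2+\abs{\tau\alpha+\tau'\beta}^2=\abs{x+1}^2+\abs{y}^2 .
\]
Add \eqref{eq:size} for $\pi_1$ and $\pi_2$, after applying $\zeta\mapsto\zeta^2$
inside the second trace. We obtain
\begin{align}
n&=\Tr\left(\tfrac12\abs{x+1}^2+\tfrac12\abs{y}^2-(x+1)\right)+5\abs{\vec\nu}
\label{eq:norm}\\
&=\tfrac12\Tr\left(\abs{x}^2+\abs{y}^2\right)-2+5\abs{\vec\nu}.\nonumber
\end{align}
A cell with label $j$ contributes $\zeta^j\equiv1+j\lambda$ to $\alpha+\beta$ if
it lies in $\pi_1$, and $\zeta^{2j}\equiv1+2j\lambda$ if it lies in $\pi_2$. As
$c(\pi)\equiv\sum jr_j\pmod5$, it follows that
\begin{equation}\label{eq:digits}
x\equiv(n-1)+s\lambda,\qquad y\equiv2(n+s\lambda)\pmod{\lambda^2}.
\end{equation}

By hypothesis neither $n-1$ nor $n$ is divisible by $5$. Choose integers $k$, $l$
with $k(n-1)\equiv ln\equiv1\pmod5$, and consider the map
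\begin{equation}\label{eq:map}
(x,y,\vec\nu)\longmapsto(\zeta^kx,\zeta^ly,\vec\nu).
\end{equation}
From \eqref{eq:digits},
\[
\zeta^kx\equiv(n-1)+(s+1)\lambda,\qquad
\zeta^ly\equiv2\bigl(n+(s+1)\lambda\bigr)\pmod{\lambda^2}.
\]
The new triple thus satisfies \eqref{eq:glue}, and so it comes from a
bipartition. This bipartition has size $n$ by \eqref{eq:norm}, and its
$5$-core-birank is $s+1$ mod $5$ by \eqref{eq:digits}. The fifth power of
\eqref{eq:map} is the identity, so \eqref{eq:map} is the required permutation.
\end{proof}

\section{The Dyson-Birank}\label{sec:dyson}

We turn to \cite[Theorem 3.1]{Ga10}.

\begin{theorem}\label{thm:dyson}
Let $n\equiv2$ or $4\pmod5$. Then each residue mod $5$ is taken by the
Dyson-birank of exactly $p_{-2}(n)/5$ bipartitions of $n$.
\end{theorem}

For example, the bipartitions of $2$ are $(-,1+1)$, $(1+1,-)$, $(1,1)$, $(2,-)$
and $(-,2)$, with Dyson-biranks $-2$, $-1$, $0$, $1$ and $2$.

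Let $E(q)=\prod_{n\ge1}(1-q^n)$, and
\[
f(z)=\sum_{\pi\in\Par}z^{\rank(\pi)}q^{\abs{\pi}},\qquad
\theta(z)=\prod_{n\ge1}(1-zq^n)(1-z^{-1}q^n)(1-q^n).
\]
We work with the two series
\begin{align}
H(z)&=\theta(z)f(z)=\sum_{k\in\Z}h_k(q)z^k,\label{eq:H}\\
G(z)&=(1+z)\theta(z^2)f(z)=\sum_{k\in\Z}g_k(q)z^k.\label{eq:G}
\end{align}
Both are power series in $q$ with coefficients in $\Z[z,z^{-1}]$. Conjugation of
partitions gives $f(z)=f(z^{-1})$, and $f(1)=1/E(q)$. Hence
\begin{equation}\label{eq:sym}
h_k=h_{-k},\qquad g_k=g_{1-k},\qquad H(1)=E(q)^2,\qquad G(1)=2E(q)^2.
\end{equation}

\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}
\item[(i)] If $q^N$ occurs in $h_k$, then $12N+3k^2+1$ is a square.
\item[(ii)] If $q^N$ occurs in $g_k$, then $\frac12k(k-1)-N=\frac12m(3m+1)$ for
some $m\in\Z$.
\end{enumerate}
\end{lemma}

This is a weak form of two identities of Garvan, \cite[(1.15)]{Ga14} and
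\cite[Theorem 2.4]{Ga20}. It is proved directly in Section \ref{sec:func}.

We also need two well-known dissections; see \cite{Ga88}, \cite{Hir}. Jacobi's
triple product identity states that
\begin{equation}\label{eq:jtp}
j(z):=(1-z)\theta(z)=\sum_{m\in\Z}(-1)^mq^{m(m-1)/2}z^m.
\end{equation}
Pairing the terms with indices $-m$ and $m+1$ gives
\[
\theta(z)=\sum_{m\ge0}(-1)^mq^{m(m+1)/2}(z^{-m}+z^{1-m}+\dots+z^m).
\]
At $z=\zeta$ the last factor is $1,-\tau',0,\tau',-1$ for
$m\equiv0,1,2,3,4\pmod5$. Therefore
\begin{equation}\label{eq:ab}
\theta(\zeta)=a+\tau'b,\qquad\theta(\zeta^2)=a+\tau b,
\end{equation}
with nonzero series $a\in\Z[[q^5]]$ and $b\in q\,\Z[[q^5]]$. The product form of
$\theta$ shows that $E(q)E(q^5)=\theta(\zeta)\theta(\zeta^2)=a^2-ab-b^2$, and so
\begin{equation}\label{eq:P}
P:=E(q)^2E(q^5)^2=a^4-2a^3b-a^2b^2+2ab^3+b^4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dyson}]
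Let $F=E(q^5)^2f(\zeta)$. A subscript $r$ on a capital letter will select the
terms $q^N$ with $N\equiv r\pmod5$. Thus $P_0,\dots,P_4$ are the five terms on the
right of \eqref{eq:P}.

If $q^N$ occurs in $h_k$ and $N\equiv2\pmod5$, then $3k^2$ is a square mod $5$ by
Lemma \ref{lem:support} (i), and so $5\mid k$. Hence $H(\zeta)$ and $H(1)$ have
the same coefficient of $q^N$ for all $N\equiv2\pmod5$. After multiplication by
$E(q^5)^2$ this says that
\begin{equation}\label{eq:eH}
aF_2+\tau'bF_1=-a^2b^2.
\end{equation}
This step is as in \cite{Ga20}.

Next, by \eqref{eq:sym}, the five series $E(q^5)^2\sum_{k\equiv r\ (\mathrm{mod}\ 5)}g_k$
for $r=0,1,2,3,4$ have the form $A,A,B,2C,B$, where $A$, $B$, $C$ have rational
coefficients. Put $z=1$ and $z=\zeta$ in \eqref{eq:G}. Since
$\zeta^2+\zeta^4=(\tau-1)(1+\zeta)$, $\zeta^3=-\tau(1+\zeta)$ and
$2-\tau=\sqrt5\,\tau$, we get $A+B+C=P$ and
\begin{equation}\label{eq:key}
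(a+\tau b)F=A+(\tau-1)B-2\tau C=P-\sqrt5\,(\tau B+C).
\end{equation}
The numbers $\frac12m(3m+1)$ are congruent to $0$, $1$ or $2$ mod $5$, so Lemma
\ref{lem:support} (ii) gives
\[
A_1=A_2=0,\qquad B_2=B_3=0,\qquad C_0=C_4=0.
\]
In particular $C_1=-2a^3b-B_1$ and $C_2=-a^2b^2$. The five components of
\eqref{eq:key} are therefore
\begin{align}
aF_0+\tau bF_4&=a^4-\sqrt5\,\tau B_0,\label{eq:e0}\\
aF_1+\tau bF_0&=4\tau a^3b+\sqrt5\,\tau^2B_1,\label{eq:e1}\\
aF_2+\tau bF_1&=2\tau a^2b^2,\label{eq:e2}\\
aF_3+\tau bF_2&=2ab^3-\sqrt5\,C_3,\label{eq:e3}\\
aF_4+\tau bF_3&=b^4-\sqrt5\,\tau B_4.\label{eq:e4}
\end{align}
From \eqref{eq:eH} and \eqref{eq:e2},
\[
F_1=a^2b,\qquad F_2=\tau ab^2.
\]
Using $\sqrt5\,\tau^2=3\tau-1$ in \eqref{eq:e1} and $2-\tau^2=-\tau'$ in
\eqref{eq:e3}, we then obtain
\[
F_0=a^3+\sqrt5\,\tau u,\qquad F_3=-\tau'b^3+\sqrt5\,v,
\]
where $u=a^3+B_1/b$ and $v=-C_3/a$ have rational coefficients. Now \eqref{eq:e0}
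and \eqref{eq:e4} read
\[
-\frac{F_4}{\sqrt5}=\frac{B_0+au}{b}=\tau\cdot\frac{B_4+bv}{a}.
\]
The last two fractions have rational coefficients and $\tau$ is irrational, so
$F_4=0$.

In the following components of $FF'$ the series $u$ and $v$ cancel, because
$(\sqrt5)'=-\sqrt5$:
\begin{align*}
(FF')_2&=F_0F_2'+F_2F_0'+F_1F_1'=(\tau'+\tau+1)\,a^4b^2=0,\\
(FF')_4&=F_1F_3'+F_3F_1'+F_2F_2'=(-\tau-\tau'+\tau\tau')\,a^2b^4=0.
\end{align*}
So $q^n$ has coefficient zero in $f(\zeta)f(\zeta^2)=FF'/E(q^5)^4$ when
$n\equiv2,4\pmod5$. This coefficient is $\sum_{r=0}^4d_r\zeta^r$, where $d_r$
counts the bipartitions of $n$ with Dyson-birank congruent to $r$ mod $5$. The
minimal polynomial of $\zeta$ is $1+X+\dots+X^4$, and so $d_0=\dots=d_4$.
\end{proof}

\section{A Functional Equation}\label{sec:func}

It remains to prove Lemma \ref{lem:support}. Fix $q$ with $0<\abs{q}<1$, and let
$t_n=(-1)^nq^{n(3n+1)/2}$. Euler's pentagonal number theorem is
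$\sum_{n\in\Z}t_n=E(q)$. The classical generating function for the rank (see
\cite[(7.10)]{Ga88}, or \cite[Section 2]{Ga20} for this form) is
\begin{equation}\label{eq:lambert}
L(z):=\frac{f(z)}{1-z}=\frac1{E(q)}\sum_{n\in\Z}\frac{t_n}{1-zq^n}
\qquad(\abs{q}<\abs{z}<\abs{q}^{-1},\ z\ne1).
\end{equation}
The right side continues $L$ to $z\ne0$, with simple poles at the integer powers
of $q$. Both $j(z)$ and $j(z^2)$ vanish at these points. Hence $H(z)=j(z)L(z)$ and
$G(z)=j(z^2)L(z)$ are holomorphic for $z\neq0$, and their Laurent expansions
\eqref{eq:H}, \eqref{eq:G} hold for all $z\ne0$.

Shifting $n$ in the sum for $L(zq)$ and using $t_{n-1}=-q^{1-3n}t_n$, we have
\begin{align*}
E(q)\left(L(zq)+qz^3L(z)\right)&=-q\sum_nt_n\frac{q^{-3n}-z^3}{1-zq^n}\\
&=\sum_nt_{n-1}-qz\sum_n(-1)^nq^{3n(n-1)/2}-qz^2\sum_nt_{-n}.
\end{align*}
The middle sum changes sign under $n\mapsto1-n$, so it is zero. This proves the
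well-known equation
\begin{equation}\label{eq:func}
L(zq)=1-qz^2-qz^3L(z),
\end{equation}
an analytic form of Dyson's symmetry \cite{Dy69}. By \eqref{eq:jtp},
$j(zq)=-z^{-1}j(z)$ and $j(z^2q^2)=q^{-1}z^{-4}j(z^2)$. Thus
\begin{align*}
H(zq)&=qz^2H(z)+(qz-z^{-1})\,j(z),\\
G(zq)&=-z^{-1}G(z)+(q^{-1}z^{-4}-z^{-2})\,j(z^2).
\end{align*}
Compare coefficients of $z^{k+2}$ in the first equation and of $z^k$ in the
second:
\begin{align}
h_k&=q^{k+1}h_{k+2}+(-1)^k\left(q^{k(k+1)/2}-q^{(k+1)(k+4)/2}\right),\label{eq:hrec}\\
g_{k+1}&=-q^kg_k+
\begin{cases}
(-1)^m\left(q^{m(m+1)/2}+q^{m(m+3)/2}\right),&k=2m,\\
0,&k\text{ odd}.
\end{cases}\label{eq:grec}
\end{align}

For (i) we may assume $k\ge0$ by \eqref{eq:sym}, and we use induction on $N$. For
the two explicit terms in \eqref{eq:hrec}, the number $12N+3k^2+1$ equals
$(3k+1)^2$ and $(3k+5)^2$. Any other term $q^N$ of $h_k$ comes from a term
$q^{N-k-1}$ of $h_{k+2}$, which has a smaller exponent, and
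\[
12(N-k-1)+3(k+2)^2+1=12N+3k^2+1.
\]

For (ii) we may assume $k\ge1$ by \eqref{eq:sym}, and we use induction on $k$.
Since $g_0=g_1$, the case $k=0$ of \eqref{eq:grec} gives $g_1=1$, which starts the
induction. The number $\frac12k(k-1)-N$ is unchanged when $(k,N)$ is replaced by
$(k+1,N+k)$, and this accounts for the terms of $-q^kg_k$. For the two explicit
terms of $g_{2m+1}$ it equals $\frac12m(3m+1)$ and $\frac12(-m)(-3m+1)$. Lemma
\ref{lem:support} is proved, and with it Theorem \ref{thm:dyson}. \qed

\section{Concluding Remarks}\label{sec:end}

The proof of Theorem \ref{thm:5core} accounts for the form of its statement. The
factor $2$ in \eqref{eq:5cdef} corresponds to the automorphism
$\zeta\mapsto\zeta^2$, which turns $\tau$ into $-1/\tau$ and so makes the cross
terms cancel before \eqref{eq:norm}. The omitted residues $n\equiv1$ and
$n\equiv0\pmod5$ are those for which $x$ or $y$, respectively, is divisible by
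$\lambda$. Multiplying that coordinate by $\zeta$ then has no effect mod
$\lambda^2$.

The $5$-dissection of the $5$-core-crank generating function in
\cite[Sections 4 and 5]{Ga10} is bypassed here, and we have not reproved it.

Our proof of Theorem \ref{thm:dyson} includes Dyson's rank conjecture mod $5$,
which is the equation $F_4=0$, but it is not bijective. Li, Lin and Zang
\cite{LLZ} have recently used the involution principle to construct bijections
between rank classes of ordinary partitions. We do not know whether their method
extends to the Dyson-birank.

\begin{thebibliography}{99}

\bibitem{AS}
A.~O.~L. Atkin and P. Swinnerton-Dyer, \emph{Some properties of partitions},
Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem{Dy44}
F.~J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8}
(1944), 10--15.

\bibitem{Dy69}
F.~J. Dyson, \emph{A new symmetry of partitions}, J. Combin. Theory \textbf{7}
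(1969), 56--61.

\bibitem{Ga88}
F.~G. Garvan, \emph{New combinatorial interpretations of Ramanujan's partition
congruences mod $5$, $7$ and $11$}, Trans. Amer. Math. Soc. \textbf{305} (1988),
47--77.

\bibitem{Ga10}
F.~G. Garvan, \emph{Biranks for partitions into $2$ colors}, Ramanujan
Rediscovered, Ramanujan Math. Soc., 2010, pp.~87--111; arXiv:0909.4892.

\bibitem{Ga14}
F.~G. Garvan, \emph{Universal mock theta functions and two-variable Hecke--Rogers
identities}, arXiv:1402.1884.

\bibitem{Ga20}
F.~G. Garvan, \emph{A new approach to the Dyson rank conjectures},
arXiv:2012.06676.

\bibitem{GKS}
F. Garvan, D. Kim and D. Stanton, \emph{Cranks and $t$-cores}, Invent. Math.
\textbf{101} (1990), 1--17.

\bibitem{HL}
P. Hammond and R. Lewis, \emph{Congruences in ordered pairs of partitions},
Int. J. Math. Math. Sci. \textbf{2004}, no.~47, 2509--2512.

\bibitem{Hir}
M.~D. Hirschhorn, \emph{The Power of $q$}, Springer, 2017.

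\bibitem{LLZ}
M. Li, H. Lin and W.~J.~T. Zang, \emph{Explicit bijections of Ramanujan
congruences based on rank and crank}, arXiv:2612.39290.

\end{thebibliography}

\end{document}
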